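\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Prize allocation with asymmetric agents:\\ A universal guarantee for the winner-takes-all contest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide a budget into prizes when agents have private abilities drawn independently from different distributions. The winner-takes-all contest, which is optimal under identical distributions, may then be suboptimal. We prove that it is always within a universal constant of the optimum. Under linear costs, for any number of agents and any distributions, the winner's expected effort in any of its equilibria is at least $1/12$ of the expected total effort in any equilibrium of any rank-order contest. Under concave costs, twelve times the budget suffices for it to outperform every such contest. The best constant is at least $2$, and no constant works with correlated abilities, even for three ex-ante identical agents. Our approach does not solve for equilibrium. It yields an explicit formula that determines, up to the same factor, both the optimal effort and the revenue of every equilibrium of the asymmetric all-pay auction.
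\end{abstract}

\section{Introduction}

A designer who can only rank contestants must decide how to divide her budget among the ranks. The classical answer is that, under linear or concave effort costs, she should give everything to the winner. \citet{MS01} proved this for a continuum of private types, and \citet{BG24} proved it for finitely many. Both results require all agents to draw their types from the same distribution. In most applications, however, something is known about who is competing: incumbents face entrants, and seeded players face qualifiers. Such asymmetry can overturn the classical answer. A clear favorite discourages the other agents, and a second prize gives them something to compete for.

In this paper, we ask how much a designer can lose by offering a single prize when the agents' distributions are arbitrary. \citet{Sisak09} raised the question of multiple prizes for private types drawn from identical or different distributions, and \citet{BG24} settled the identical case. The main obstacle in the other case is the equilibrium itself. With three or more asymmetric agents, no general solution is known even for a single prize. Effort distributions can have gaps, weaker types can outperform stronger ones, and equilibrium need not be unique.

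Our main result is that the loss is bounded by a universal constant. Under linear costs, the expected effort of the \emph{winner alone}, in the worst equilibrium of the winner-takes-all contest, is at least $1/12$ of the expected \emph{total} effort in the best equilibrium of any contest with the same budget. The result needs no regularity or ordering of the distributions, and it covers discrete, continuous and degenerate ones. It continues to hold if the rival design may exclude agents or split them into sub-contests. Under concave costs, a winner-takes-all contest with twelve times the budget outperforms every contest. Table \ref{tab} places the result among its neighbors. We do not determine the exact constant for independent abilities, only that it lies between $2$ and $12$.

\begin{table}[h]
\centering
\begin{tabular}{lcl}
\hline
Abilities & Worst-case ratio & Source\\
\hline
Independent and identical & $1$ & known\\
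Independent, in groups of $r$ or more alike & at most $\frac{r+1}{r-1}$ & Theorem \ref{thm:groups}\\
Commonly known & $2$ & Corollary \ref{cor:complete}\\
Independent and arbitrary & between $2$ and $12$ & Theorem \ref{thm:main}\\
Correlated, ex-ante identical & $\infty$ & Theorem \ref{thm:corr}\\
\hline
\end{tabular}
\caption{Optimal total effort relative to winner-takes-all effort, under linear costs. In the first two rows, identical agents play alike in the winner-takes-all contest.}
\label{tab}
\end{table}

The proof compares both contests with one explicit function $\Gamma$ of the distributions. The natural candidate for this role, the expected second-highest ability, can be wrong by an unbounded factor in either direction. We build $\Gamma$ from two properties that every equilibrium of every contest has. The first is that the high efforts of any one agent must be balanced by high efforts of the others. The second is that total effort is controlled by the choices of a fictitious outsider who is added to the contest without anyone reacting.

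The literature on prize allocation with asymmetric agents has mostly assumed complete information, where multiple prizes can be optimal (\citealp{CR98,SV05,CS08,Xiao16}). With private information, equilibrium is well understood for two agents (\citealp{AL96,Siegel14,Ding26}), and \citet{PR10} document the complications that arise with more. \citet{OS16,OS20} allow both asymmetry and private information, and solve the design problem in the limit of many agents and prizes. Work on the effect of unequal prizes (\citealp{FNS20}) and on richer objectives (\citealp{GHS26}) centers on symmetric agents. To our knowledge, no guarantee for a general finite asymmetric environment with private information was previously available.

A related literature bounds equilibrium outcomes without computing them. The closest result is due to \citet{HHT14}. They show that the all-pay auction earns at least $1/6$ of the revenue of the optimal mechanism if the distributions are regular and each is shared by at least two bidders. We share their method of deriving bounds from the price that a bidder faces for additional allocation. Their assumption of duplicates rules out the lone favorite that is our main difficulty, and without it no comparison with the optimal mechanism is possible (Section \ref{sec:linear}). \citet{CST15} bound all-pay revenue from below under complete information, and \citet{CHS19} compare highest and total effort under identical distributions. \citet{GK14} give a constant-factor guarantee for the winner-takes-all contest when agents decide only whether to enter.

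\section{Model}

\subsection*{Contest environment}
There are $n\ge2$ risk-neutral agents. Agent $i$ privately observes an ability $a_i$, drawn from a distribution $F_i$ whose support is a compact subset of $(0,\infty)$. Except in Section \ref{sec:corr}, abilities are independent. Effort $x\geq 0$ costs the agent $c(x)/a_i$, where $c$ is an increasing bijection of $\R_+$. The \emph{environment} $(F_1,\dots,F_n,c)$ is common knowledge. The parametric type-spaces of \citet{BG24} correspond to identical $F_i$ with finite support.

\subsection*{Contest}
A \emph{contest} is a vector of prizes $v_1\ge\dots\ge v_n\ge0$ with \emph{budget} $V=\sum_kv_k>0$. Agents choose efforts simultaneously, and the $k$-th highest effort receives $v_k$. Ties are broken uniformly at random. An agent's payoff is its prize less its cost. The \emph{winner-takes-all} contest is $(V,0,\dots,0)$.

\subsection*{Equilibrium}
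We consider all Bayes-Nash equilibria, in pure or mixed strategies.\footnote{With finitely many types, independent or not, an equilibrium exists. The sum of ex-ante payoffs is continuous in the bids, and a slightly higher bid secures a payoff against small changes in the other bids. Thus the existence theorem of \citet{Reny99} applies, in the form given by \citet{MP07}. Our proofs do not use existence.} Let $X_i$ be the random equilibrium effort of agent $i$, and call $B_i=c(X_i)$ its \emph{bid}. An agent with ability $a$ maximizes $a$ times its expected prize, less its bid. The game in bids therefore does not depend on $c$, and scaling all prizes scales equilibrium bids by the same factor.

\subsection*{Notation}
Let $\alpha_i$ and $\beta_i$ be the non-increasing, right-continuous quantile functions of $a_i$ and $B_i$ on $[0,1)$, so that small quantiles correspond to strong types and high bids. Define
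$$S_i(x)=\int_0^x\frac{d\xi}{\alpha_i(\xi)},\qquad p_i(b)=\Pr[B_i>b],\qquad \lambda(b)=\sum_ip_i(b).$$
We call $S_i(x)$ the \emph{cost mass} of the strongest fraction $x$ of agent $i$'s types. Let $N(b)$ be the number of bids strictly above $b$, and let $N_{-i}(b)$ be the same count without agent $i$. With $v_{n+1}=0$, set
$$W_i(b)=\E[v_{1+N_{-i}(b)}],\qquad W_0(b)=\E[v_{1+N(b)}].$$
These are the expected prizes from bidding $b$, with ties won, for agent $i$ and for an additional agent. They are non-decreasing and right-continuous, and $W_0\le W_i$.

\section{Equilibrium}

In this section, we derive the properties of equilibrium on which the results rest. All omitted proofs are in the appendix. We begin with a standard representation.

\begin{lemma}\label{lem:mono}
Consider any equilibrium of any contest. The pair $(a_i,B_i)$ is distributed as $(\alpha_i(\xi),\beta_i(\xi))$ with $\xi$ uniform. For every $\xi\in[0,1)$, the bid $\beta_i(\xi)$ maximizes $\alpha_i(\xi)W_i(b)-b$ over $b\ge0$. Almost surely, the expected prize of agent $i$ given its bid is $W_i(B_i)$.
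\end{lemma}

The next property links the agents to one another. With two agents it is an equality, and it is the matching condition behind the solutions of \citet{AL96} and \citet{Ding26}. We show that an inequality survives for any number of agents and any prizes.

\begin{lemma}\label{lem:balance}
In any equilibrium of any contest, for every agent $i$ and every $y\ge0$,
$$S_i(p_i(y))\le\sum_{j\ne i}S_j(p_j(y)).$$
\end{lemma}

\begin{proof}[Proof sketch]
Whatever agent $i$ loses by bidding $\eps$ less, some other agent could gain by bidding $\eps$ more. Neither deviation is profitable.
\end{proof}

Now imagine an outsider with ability $s\ge0$ who faces the equilibrium bids and must bid at least $t\ge0$. Let $y_t(s)$ be the smallest maximizer of $sW_0(b)-b$ over $b\ge t$. The following definition describes which types can bid above the outsider.

\begin{definition}[Benchmark]
For $s\ge0$, let $x_i(s)=\inf\{\xi:\alpha_i(\xi)<s(1-\xi)\}$, with $\inf\emptyset=1$. Let $\cP(s)$ be the set of $p\in[0,1]^n$ such that, for every $i$,
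$$p_i\le x_i(s)\qquad\text{and}\qquad S_i(p_i)\le\sum_{j\ne i}S_j(p_j).$$
Define
$$R(p)=1-\Big(1+\sum_ip_i\Big)\prod_i(1-p_i),\qquad R^*(s)=\max_{p\in\cP(s)}R(p),\qquad \Gamma=\int_0^\infty R^*(s)\,ds.$$
\end{definition}

The benchmark depends only on the distributions, and it is explicit. The function $R$ is non-decreasing, because $\partial R/\partial p_i=(p_i+\sum_jp_j)\prod_{j\ne i}(1-p_j)$. Moreover, $\cP(s)$ has a greatest element $p^*(s)$. To find it, start from $(x_1(s),\dots,x_n(s))$. At most one agent has more cost mass than all the others together. If there is one, lower its coordinate until equality holds. Then $R^*(s)=R(p^*(s))$, which is non-increasing in $s$ and zero for large $s$.

\begin{lemma}\label{lem:outsider}
Consider any equilibrium of any contest with budget $V$, and any $t\ge0$.
\begin{enumerate}
\item For every $s$, the vector $p(y_t(s))$ belongs to $\cP(s)$.
\item $\displaystyle\sum_i\E[(B_i-t)_+]\le V\int_0^\infty R\big(p(y_t(s))\big)\,ds.$
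\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
A type that outbids the outsider prefers its own bid to the outsider's, while the outsider has the opposite preference. This bounds its ability from below and, with Lemma \ref{lem:balance}, gives the first part. For the second part, a real agent has one opponent fewer than the outsider, and so earns at least the rent of an outsider with the same ability. Subtracting these rents from the prizes bounds the bids.
\end{proof}

Setting $t=0$ gives an upper bound that applies to all contests at once.

\begin{theorem}\label{thm:upper}
In any equilibrium of any contest with budget $V$, we have $\sum_i\E[B_i]\le V\Gamma$.
\end{theorem}

For the lower bound, fix an equilibrium of the winner-takes-all contest with $V=1$. In this contest, we write $q_i(b)=\Pr[B_i>b]$ and $G_i=1-q_i$. The highest bid $M$ has distribution function $G=\prod_iG_i$. We have $W_0=G$ and $W_i=G_{-i}=\prod_{j\ne i}G_j$. Write $y(\rho)=y_0(\rho)$ for the bid of an outsider with ability $\rho$, and $z(\rho)=1-G(y(\rho))$ for the probability that the outsider loses.

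\begin{lemma}\label{lem:wta}
In any equilibrium of the winner-takes-all contest with $V=1$, the following hold.
\begin{enumerate}
\item $G$ is continuous and $G(0)=0$.
\item Let $s>\rho$ and $G(y(\rho))>0$. If $m$ agents satisfy $q_j(y(\rho))<x_j(s)$, then $m(1-\rho/s)\le1$.
\item For every agent $k$ and every $y$ with $G(y)>0$,
$$\sum_{j\ne k}S_j(q_j(y))\le S_k(q_k(y))+\frac{-\ln G_{-k}(y)}{\alpha_k(q_k(y))}.$$
\end{enumerate}
\end{lemma}

The second part says that when $s>2\rho$, all agents but one bid above $y(\rho)$ with every type that the benchmark counts at level $s$. The third part is a partial converse to Lemma \ref{lem:balance}, and it handles the remaining agent. That agent may hold back many strong types, but then no other contest can draw many more of them out. Together, these facts give
\begin{equation}\label{eq:key}
R^*(s)\le3z(\rho)^2\qquad\text{whenever }s>2\rho.
\end{equation}
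The outsider's incentives also imply $\E[M]\ge\frac12\int_0^\infty z(\rho)^2d\rho$, and we obtain the following bound.

\begin{theorem}\label{thm:lower}
In any equilibrium of the winner-takes-all contest with budget $V$, the highest bid satisfies $\E[M]\ge V\Gamma/12$.
\end{theorem}

\section{Effect of prize allocation on expected effort}

We now turn to the design problem. Costs are linear, $c(x)=x$, except in Section \ref{sec:concave}.

\subsection{Complete information}

Suppose that abilities $a_1\ge\dots\ge a_n$ are commonly known. Then $x_i(s)$ equals $1$ for $s\le a_i$ and $0$ otherwise. For $s\le a_2$, some coordinate of $p^*(s)$ equals $1$, so $R^*(s)=1$. For $s>a_2$, we have $p^*(s)=0$. Thus $\Gamma=a_2$, and no contest generates more than $Va_2$. \citet[Theorem 5.2]{CST15} prove that every equilibrium of the winner-takes-all contest generates at least $Va_2/2$. The appendix shows that the familiar example of one favorite and two equal rivals approaches both bounds.

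\begin{corollary}\label{cor:complete}
Under complete information, the expected total effort in any equilibrium of any contest is at most twice that in any equilibrium of the winner-takes-all contest with the same budget. The factor $2$ cannot be improved, even for $n=3$.
\end{corollary}

\subsection{Incomplete information: Linear cost}\label{sec:linear}

Our main result follows directly from Theorems \ref{thm:upper} and \ref{thm:lower}.

\begin{theorem}\label{thm:main}
Consider any environment with independent abilities and linear costs. Let $(X_i)$ be any equilibrium of any contest with budget $V$, and let $(X_i^W)$ be any equilibrium of the winner-takes-all contest with the same budget. Then
$$\E\Big[\sum_iX_i\Big]\le V\Gamma\le12\,\E\Big[\max_iX^W_i\Big].$$
In particular, both the optimal expected total effort and the expected total effort in every winner-takes-all equilibrium lie in $[V\Gamma/12,\,V\Gamma]$.
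\end{theorem}

Removing agents cannot increase $\Gamma$, because a feasible vector for a subset of the agents remains feasible when it is padded with zeros. The guarantee therefore extends to the exclusion of strong agents (\citealp{BKV93}) and to parallel sub-contests (\citealp{MS06}).

\begin{corollary}
Suppose that the designer may exclude any agents, publicly split the others into disjoint groups, and hold a separate contest in each group, with budgets summing to $V$. Then expected total effort is still at most $12\,\E[\max_iX_i^W]$.
\end{corollary}

An example shows why a simpler benchmark does not work. Let $V=1$ and $n=2$. Agent 1 has ability $1$. Agent 2 has ability $\theta\in[\eps,1]$ with probability $\eps$, and ability $\delta$ otherwise. Then $p^*(s)=(\eps/\theta,\eps)$ for $\delta/(1-\eps)<s\le\theta$, and $p^*(s)=0$ for $s>\theta$. As $\delta\to0$,
$$\Gamma\to\theta R(\eps/\theta,\eps)\in[\eps^2/\theta,\,3\eps^2/\theta],$$
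while the expected second-highest ability tends to $\eps\theta$. For $\theta=\eps$, winner-takes-all effort is of order $\eps$, far above this quantity. For $\theta=1$, it is of order $\eps^2$, far below it. Thus, making an agent stronger can reduce effort by an unbounded factor. Moreover, an unrestricted mechanism could obtain effort $1$ from agent 1 alone, so no contest approximates the optimal mechanism.

The guarantee improves when no agent is one of a kind, even if the agents differ greatly across groups.

\begin{theorem}\label{thm:groups}
Suppose that the agents are partitioned into groups of size at least $r\ge2$, and that members of a group have the same ability distribution. In any winner-takes-all equilibrium in which members of a group use the same strategy,
$$\E\Big[\sum_iX_i^W\Big]\ge\frac{r-1}{r+1}\,V\Gamma.$$
This is at least $\frac{r-1}{r+1}$ times the expected total effort in any equilibrium of any contest with budget $V$.
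\end{theorem}

Hence $V\Gamma$ is an asymptotically exact formula for the optimal effort as $r$ grows, uniformly over distributions.

\subsection{Incomplete information: Concave cost}\label{sec:concave}

Under concave costs, effort is a convex function of the bid, so comparing expected bids is not enough. We compare the bids in the increasing convex order instead, using Lemma \ref{lem:outsider} for every $t$. Since effort no longer scales with the prizes, the guarantee is stated in terms of the budget.

\begin{theorem}\label{thm:concave}
Consider any environment with independent abilities and concave $c$. Let $(X_i)$ be any equilibrium of any contest with budget $V$, and let $(X_i^W)$ be any equilibrium of the winner-takes-all contest with budget $12V$. Then
$$\E\Big[\sum_iX_i\Big]\le\E\Big[\max_iX_i^W\Big].$$
\end{theorem}

\subsection{Correlated abilities}\label{sec:corr}

The preceding results give up symmetry and keep independence. We now show that nothing similar holds the other way around. Let $n=3$ and $0<\eps<1/20$. With probability $\eps$, the abilities are a uniformly random permutation of $(2,1,1)$. Otherwise, they are a uniformly random permutation of $(1,\eps^2,\eps^2)$. Each agent observes only its own ability.

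\begin{theorem}\label{thm:corr}
In this environment, expected total effort is at most $10\eps^2$ in every equilibrium of the contest $(1,0,0)$. It is at least $\eps/100$ in every equilibrium of the contest $(\frac12,\frac12,0)$.
\end{theorem}

Intuitively, an agent with ability $1$ meets an equal rival only when a stronger and better informed agent is also present. With one prize, that agent deters both of them, and it pays only in the rare state. With two prizes, they compete for second place, and they pay in every state.

\section{Conclusion}

This paper studies the allocation of prizes among agents with arbitrary independent ability distributions. Multiple prizes can outperform a single prize, but under linear costs only by a bounded factor, whatever the number of agents and whichever equilibria are played. Under concave costs, the same factor bounds the extra budget that a single prize requires. A designer thus needs no knowledge of the distributions to be approximately optimal, provided that abilities are independent.

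The exact constant remains open. We know of no example with a ratio above $2$, and we conjecture that $2$ is the answer. Our analysis also leaves open the case of convex costs, where multiple prizes can be optimal even for identical agents. Lemmas \ref{lem:balance} and \ref{lem:outsider} hold for every $c$ and may be useful there.

\begin{thebibliography}{99}\small
\bibitem[Amann and Leininger(1996)]{AL96} Amann, E. and W. Leininger (1996): ``Asymmetric all-pay auctions with incomplete information: The two-player case,'' \emph{Games and Economic Behavior}, 14, 1--18.
\bibitem[Baranski and Goel(2024)]{BG24} Baranski, A. and S. Goel (2024): ``The effect of competition in contests: A unifying approach,'' arXiv:2410.04970.
\bibitem[Baye et al.(1993)]{BKV93} Baye, M., D. Kovenock, and C. de Vries (1993): ``Rigging the lobbying process: An application of the all-pay auction,'' \emph{American Economic Review}, 83, 289--294.
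\bibitem[Chawla et al.(2019)]{CHS19} Chawla, S., J. Hartline, and B. Sivan (2019): ``Optimal crowdsourcing contests,'' \emph{Games and Economic Behavior}, 113, 80--96.
\bibitem[Christodoulou et al.(2015)]{CST15} Christodoulou, G., A. Sgouritsa, and B. Tang (2015): ``On the efficiency of all-pay mechanisms,'' arXiv:1508.01130.
\bibitem[Clark and Riis(1998)]{CR98} Clark, D. and C. Riis (1998): ``Competition over more than one prize,'' \emph{American Economic Review}, 88, 276--289.
\bibitem[Cohen and Sela(2008)]{CS08} Cohen, C. and A. Sela (2008): ``Allocation of prizes in asymmetric all-pay auctions,'' \emph{European Journal of Political Economy}, 24, 123--132.
\bibitem[Ding(2026)]{Ding26} Ding, Y. (2026): ``An explicit solution for the two-bidder all-pay auction with arbitrary type distributions,'' arXiv:2609.14041.
\bibitem[Fang et al.(2020)]{FNS20} Fang, D., T. Noe, and P. Strack (2020): ``Turning up the heat: The discouraging effect of competition in contests,'' \emph{Journal of Political Economy}, 128, 1940--1975.
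\bibitem[Ghosh and Kleinberg(2014)]{GK14} Ghosh, A. and R. Kleinberg (2014): ``Behavioral mechanism design: Optimal contests for simple agents,'' arXiv:1406.1790.
\bibitem[Golrezaei et al.(2026)]{GHS26} Golrezaei, N., M. Hajiaghayi, and S. Shin (2026): ``Optimal contest beyond convexity,'' arXiv:2604.04844.
\bibitem[Hartline et al.(2014)]{HHT14} Hartline, J., D. Hoy, and S. Taggart (2014): ``Price of anarchy for auction revenue,'' arXiv:1404.5943.
\bibitem[Moldovanu and Sela(2001)]{MS01} Moldovanu, B. and A. Sela (2001): ``The optimal allocation of prizes in contests,'' \emph{American Economic Review}, 91, 542--558.
\bibitem[Moldovanu and Sela(2006)]{MS06} Moldovanu, B. and A. Sela (2006): ``Contest architecture,'' \emph{Journal of Economic Theory}, 126, 70--96.
\bibitem[Monteiro and Page(2007)]{MP07} Monteiro, P. and F. Page (2007): ``Uniform payoff security and Nash equilibrium in compact games,'' \emph{Journal of Economic Theory}, 134, 566--575.
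\bibitem[Myerson(1981)]{Myerson81} Myerson, R. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
\bibitem[Olszewski and Siegel(2016)]{OS16} Olszewski, W. and R. Siegel (2016): ``Large contests,'' \emph{Econometrica}, 84, 835--854.
\bibitem[Olszewski and Siegel(2020)]{OS20} Olszewski, W. and R. Siegel (2020): ``Performance-maximizing large contests,'' \emph{Theoretical Economics}, 15, 57--88.
\bibitem[Parreiras and Rubinchik(2010)]{PR10} Parreiras, S. and A. Rubinchik (2010): ``Contests with three or more heterogeneous agents,'' \emph{Games and Economic Behavior}, 68, 703--715.
\bibitem[Reny(1999)]{Reny99} Reny, P. (1999): ``On the existence of pure and mixed strategy Nash equilibria in discontinuous games,'' \emph{Econometrica}, 67, 1029--1056.
\bibitem[Siegel(2014)]{Siegel14} Siegel, R. (2014): ``Asymmetric all-pay auctions with interdependent valuations,'' \emph{Journal of Economic Theory}, 153, 684--702.
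\bibitem[Sisak(2009)]{Sisak09} Sisak, D. (2009): ``Multiple-prize contests: The optimal allocation of prizes,'' \emph{Journal of Economic Surveys}, 23, 82--114.
\bibitem[Szymanski and Valletti(2005)]{SV05} Szymanski, S. and T. Valletti (2005): ``Incentive effects of second prizes,'' \emph{European Journal of Political Economy}, 21, 467--481.
\bibitem[Xiao(2016)]{Xiao16} Xiao, J. (2016): ``Asymmetric all-pay contests with heterogeneous prizes,'' \emph{Journal of Economic Theory}, 163, 178--221.
\end{thebibliography}

\appendix

\section{Proofs for Section 3 (Equilibrium)}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Let $w_i(b)$ be the actual expected prize from bidding $b$. Then $w_i(b)\le W_i(b)\le w_i(b')$ for all $b'>b$. If $b$ is a best response for ability $a$, it follows that $aw_i(b)-b\ge aW_i(b'')-b''$ for every $b''\geq 0$. Taking $b''=b$ gives $w_i(b)=W_i(b)$. Hence $b$ maximizes $aW_i(b)-b$. In particular, bids are bounded by $\alpha_i(0)v_1$.

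Suppose that $b$ and $b'$ are maximizers for $a>a'$. Adding the two optimality conditions gives $W_i(b)\ge W_i(b')$. Then $b\ge b'$, since otherwise ability $a'$ would strictly prefer $b$. Thus $a_i$ and $B_i$ are comonotone, which gives the quantile representation and the optimality of $\beta_i(\xi)$ for almost every $\xi$. For an arbitrary $\xi$, take such quantiles $\xi_l\downarrow\xi$. Then $\alpha_i(\xi_l)\to\alpha_i(\xi)$, $\beta_i(\xi_l)\uparrow\beta_i(\xi)$, and $W_i(\beta_i(\xi_l))\le W_i(\beta_i(\xi))$. So optimality passes to the limit.
\end{proof}

Note that $\beta_i(\xi)>b$ if and only if $\xi<p_i(b)$. We use three consequences. First, $p_i(\beta_i(\xi))\le\xi$. Second, $S_i(p_i(y))=\E[\one\{B_i>y\}/a_i]$. Third, if $p_i(b)<1$, then
\begin{equation}\label{eq:marginal}
b^-=\beta_i(p_i(b))\ \text{ is optimal for ability }\alpha_i(p_i(b)),\qquad b^-\le b,\qquad p_i(b^-)=p_i(b).
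\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:balance}]
Break ties using an independent, uniformly random priority order, and fix $\eps>0$. For each realization with $B_i>y+\eps$, let $L$ be the prize that $i$ loses if it alone lowers its bid by $\eps$. For every realization, let $D_j\ge0$ be the prize that $j$ gains if it alone raises its bid by $\eps$.

Suppose that $B_i>y+\eps$ and that lowering the bid moves $i$ from rank $k$ to rank $k'>k$. Let $j$ be the agent originally at rank $k'$. Since $B_j$ beats $B_i-\eps$, we have $B_j>y$, and $B_j+\eps$ beats $B_i$. By raising its bid, $j$ therefore reaches rank $k$ or better, so $D_j\ge v_k-v_{k'}=L$. Hence, in every realization,
$$L\,\one\{B_i>y+\eps\}\le\sum_{j\ne i}D_j\,\one\{B_j>y\}.$$
In equilibrium, $\E[L\mid a_i,B_i]\ge\eps/a_i$ whenever $B_i>y+\eps$, and $\E[D_j\mid a_j,B_j]\le\eps/a_j$. Taking expectations gives $S_i(p_i(y+\eps))\le\sum_{j\ne i}S_j(p_j(y))$. Now let $\eps\downarrow0$.
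\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:outsider}]
Since $W_0$ is bounded and upper semicontinuous, $y_t(s)$ exists. It is non-decreasing in $s$ by the argument in Lemma \ref{lem:mono}, and $y_t(0)=t$. The outsider's value $U(s)$ is convex with subgradient $W_0(y_t(s))$. As in \citet{Myerson81}, this gives
\begin{equation}\label{eq:envelope}
U(s)=-t+\int_0^sW_0(y_t(\sigma))\,d\sigma.
\end{equation}

\emph{Part 1.} Let $y=y_t(s)$ and $\xi<p_j(y)$, so that $b=\beta_j(\xi)>y$. The optimality conditions of the outsider and of agent $j$ give
\begin{equation}\label{eq:sandwich}
s\,[W_0(b)-W_0(y)]\le b-y\le\alpha_j(\xi)\,[W_j(b)-W_j(y)].
\end{equation}
In particular, $W_j(b)>W_j(y)$. By independence, $W_0=(1-p_j)W_j+p_j\widetilde W_j$, where $\widetilde W_j(b)=\E[v_{2+N_{-j}(b)}]$ is non-decreasing and at most $W_j(b)$. Since $p_j(y)\ge p_j(b)$,
$$W_0(y)\le(1-p_j(b))W_j(y)+p_j(b)\widetilde W_j(b).$$
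Therefore
$$W_0(b)-W_0(y)\ge(1-p_j(b))[W_j(b)-W_j(y)]\ge(1-\xi)[W_j(b)-W_j(y)].$$
With \eqref{eq:sandwich}, this gives $\alpha_j(\xi)\ge s(1-\xi)$ for all $\xi<p_j(y)$. Thus $p_j(y)\le x_j(s)$. The remaining constraints of $\cP(s)$ are those of Lemma \ref{lem:balance}.

\emph{Part 2.} Let $b>t$ be optimal for agent $i$ with ability $a$, and let
$$\bar s=\min\big\{a,\ \sup\{s:y_t(s)<b\}\big\}.$$
We claim that $\bar sW_i(b)-b\ge U(\bar s)$. If $\bar s=a$, this holds because $W_i\ge W_0$. Otherwise, take $s\in(\bar s,a)$, so that $y=y_t(s)\ge b$. Then
$$y-b\ge a[W_i(y)-W_i(b)]\ge s[W_i(y)-W_i(b)].$$
Hence $sW_i(b)-b\ge sW_i(y)-y\ge U(s)$, and letting $s\downarrow\bar s$ proves the claim.

We have $y_t(s)<b$ for all $s<\bar s$, and $W_i(b)\ge W_0(y_t(s))$ whenever $y_t(s)<b$. So the claim and \eqref{eq:envelope} give
$$(b-t)_+\le\int_0^\infty\one\{b>y_t(s)\}\,[W_i(b)-W_0(y_t(s))]\,ds.$$
This also holds trivially for $b\le t$. We take expectations and sum over $i$. It remains to show that, for every $y$,
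\begin{equation}\label{eq:slice}
\sum_i\E\big[\one\{B_i>y\}\,W_i(B_i)\big]-\lambda(y)W_0(y)\le VR(p(y)).
\end{equation}

Write $N=N(y)$, $\lambda=\lambda(y)=\E[N]$, $p=p(y)$ and $d_k=v_k-v_{k+1}\ge0$, so that $\sum_kkd_k=V$. By Lemma \ref{lem:mono}, the first term of \eqref{eq:slice} is $\E[v_1+\dots+v_N]$, the expected sum of prizes won by bids above $y$. The left side of \eqref{eq:slice} therefore equals
$$\sum_{k=1}^nd_k\Big(\E[\min\{N,k\}]-\lambda\Pr[N<k]\Big).$$
For $k=1$, the bracket is exactly $R(p)$. For $k\ge2$, note that $N$ and $\one\{N<k\}$ have non-positive covariance, so $\E[N\one\{N<k\}]\le\lambda\Pr[N<k]$. The bracket is thus at most $k\Pr[N\ge k]\le k\Pr[N\ge2]$. Finally, $\Pr[N=1]\ge\lambda\Pr[N=0]$ by independence, so $\Pr[N\ge2]\le R(p)$. Summing over $k$ gives \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wta}]
\emph{Part 1.} Suppose that $M$ has an atom at $b\ge0$. Then $G(b)>0$, and some agent $i$ has an atom at $b$. If another agent $j$ also had one, it would lose a tie at $b$ with positive probability. Its expected prize would then be below $W_j(b)$, contrary to Lemma \ref{lem:mono}. So only $i$ has an atom at $b$, and since $G(b)>0$, this forces $b>0$. For each $j\ne i$, the function $W_j$ jumps upward at $b$. Since abilities are bounded away from zero, there is an $\eps>0$ such that no $j\ne i$ bids in $(b-\eps,b]$. But then $i$ gains by bidding slightly less than $b$, a contradiction. It also follows that every $G_j$ is continuous wherever $G>0$.

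\emph{Part 2.} Let $y=y(\rho)$, which is positive by Part 1. Take $b<y$ close enough to $y$ that $G(b)>0$ and $q_j(b)<x_j(s)$ for each of the $m$ agents. Put $r_j=G_j(b)/G_j(y)$ and $\tau=\prod_{j=1}^nr_j=G(b)/G(y)$. The outsider's optimality gives $y-b\le\rho[G(y)-G(b)]$, so $\tau<1$.

Fix one of the $m$ agents $j$, and let $b^-\le b$ be its bid from \eqref{eq:marginal}. We have $G_j(b^-)=G_j(b)$, and $\alpha_j(q_j(b))\ge sG_j(b)$ by the definition of $x_j(s)$. The optimality conditions of the outsider and of this type give
\begin{align*}
\rho\,[G(y)-G(b^-)]\ge y-b^-&\ge sG_j(b)\,[G_{-j}(y)-G_{-j}(b^-)]\\
&=s\,[r_jG(y)-G(b^-)].
\end{align*}
Rearranging, $(1-\rho/s)[G(y)-G(b^-)]\le(1-r_j)G(y)$. Since $G(b^-)\le\tau G(y)$,
$$(1-\rho/s)(1-\tau)\le1-r_j\le-\ln r_j.$$
Summing over the $m$ agents gives $m(1-\rho/s)(1-\tau)\le-\ln\tau$. As $b\uparrow y$, we have $\tau\uparrow1$, and the claim follows.

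\emph{Part 3.} Let $\bar a=\alpha_k(q_k(y))$ and $\eps>0$. Suppose that $b>y+\eps$ is optimal for an agent $j\ne k$ with ability $a$. Apply \eqref{eq:marginal} to agent $k$ at $b-\eps$. This gives a bid $b^-\le b-\eps$ with $G_k(b^-)=G_k(b-\eps)$ that is optimal for an ability of at least $\bar a$. Hence
$$G_{-k}(b)-G_{-k}(b^-)\le\frac{b-b^-}{\bar a}.$$
Write $\Delta(b)=G_k(b)-G_k(b-\eps)$. Since agent $j$ does not prefer $b^-$,
\begin{align*}
\frac{b-b^-}{a}&\le G_{-j}(b)-G_{-j}(b^-)\le\frac{G(b)-G(b^-)}{G_j(b)}\\
&=\frac{G_k(b^-)[G_{-k}(b)-G_{-k}(b^-)]+\Delta(b)G_{-k}(b)}{G_j(b)}.
\end{align*}
Dividing by $b-b^-\ge\eps$, we obtain
$$\frac1a\le\frac1{G_j(b)}\left[\frac1{\bar a}+\frac{\Delta(b)G_{-k}(b)}{\eps}\right].$$
Integrate over the bids of $j$ above $y+\eps$ and sum over $j\ne k$. All distribution functions are continuous and positive on $[y,\infty)$, so $\sum_{j\ne k}dG_j/G_j=dG_{-k}/G_{-k}$ there. Thus
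$$\sum_{j\ne k}S_j(q_j(y+\eps))\le\frac{-\ln G_{-k}(y)}{\bar a}+\frac1\eps\int_{y+\eps}^\infty\Delta(b)\,dG_{-k}(b).$$
The last integral is the probability that the highest bid other than $B_k$ exceeds $y+\eps$ and lies in $[B_k,B_k+\eps)$. It is therefore at most
$$\E\big[\one\{B_k>y\}\,\big(G_{-k}(B_k+\eps)-G_{-k}(B_k)\big)\big]\le\eps\,\E\big[\one\{B_k>y\}/a_k\big]=\eps S_k(q_k(y)),$$
because agent $k$ does not gain by bidding $\eps$ more. Now let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By scaling, we may assume that $V=1$.

\emph{Step 1: Proof of \eqref{eq:key}.} Let $s>2\rho$, $y=y(\rho)$, $z=z(\rho)$, $q=q(y)$ and $p\in\cP(s)$. If $G(y)=0$, then $z=1$ and there is nothing to prove. Otherwise, Lemma \ref{lem:wta}(2) gives an agent $k$ such that $p_j\le x_j(s)\le q_j$ for all $j\ne k$. Put
$$\gamma=G_{-k}(y),\qquad h=1-\gamma,\qquad Y=-\ln\gamma,$$
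so that $z=h+\gamma q_k$. By the definition of $\cP(s)$ and Lemma \ref{lem:wta}(3),
$$S_k(p_k)\le\sum_{j\ne k}S_j(q_j)\le S_k(q_k)+\frac{Y}{\alpha_k(q_k)}.$$
The slope of $S_k$ to the right of $q_k$ is at least $1/\alpha_k(q_k)$. Hence $p_k\le q_k+Y$. Since $R$ is non-decreasing and $\sum_{j\ne k}q_j\ge h$,
$$R(p)\le1-(1+p_k+h)(1-p_k)\gamma=h^2+\gamma p_k(p_k+h).$$

If $\gamma<1/3$, then $z>2/3$ and $3z^2>1\ge R(p)$. So suppose that $\gamma\ge1/3$. The inequality $Y\le2\sinh(Y/2)$ reads $\sqrt\gamma\,Y\le h$. It implies $\gamma Y^2\le h^2$, $\gamma Y\le h$, and $2Y+h\le6h$. Therefore
\begin{align*}
R(p)&\le h^2+\gamma Y^2+\gamma Yh+\gamma q_k(2Y+h)+\gamma q_k^2\\
&\le3h^2+6h\gamma q_k+3\gamma^2q_k^2=3z^2.
\end{align*}
This proves \eqref{eq:key}. Since $z$ is monotone, it follows that
\begin{equation}\label{eq:ae}
R^*(s)\le3z(s/2)^2\quad\text{for almost every }s.
\end{equation}

\emph{Step 2: The highest bid.} For $u\in[0,1]$, define
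$$C(u)=\int_0^\infty\big(u-G(y(\rho))\big)_+\,d\rho.$$
For all $b$ and $\rho$, we have $\rho G(b)-b\le U(\rho)$. By \eqref{eq:envelope}, this reads $b\ge\int_0^\rho[G(b)-G(y(\sigma))]\,d\sigma$. The integrand is non-increasing, so taking the supremum over $\rho$ gives
\begin{equation}\label{eq:hull}
b\ge C(G(b))\quad\text{for all }b\geq 0.
\end{equation}
By Lemma \ref{lem:wta}(1), $G(M)$ is uniform on $[0,1]$. Thus, by \eqref{eq:hull} and \eqref{eq:ae},
\begin{equation}\label{eq:mean}
\E[M]\ge\E[C(G(M))]=\frac12\int_0^\infty z(\rho)^2d\rho=\frac14\int_0^\infty z(s/2)^2ds\ge\frac\Gamma{12}.
\end{equation}
This completes the proof.
\end{proof}

\section{Proofs for Section 4 (Effect of prize allocation on expected effort)}

Throughout, we normalize $V=1$.

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Only sharpness remains to be shown. Let the abilities be $(L,1,1)$ with $L>1$.

In the winner-takes-all contest, let agent 1 bid uniformly on $[0,1]$. Let agent 2 do the same with probability $1/L$ and bid zero otherwise, and let agent 3 bid zero. For $b\in(0,1]$, the quantities $a_iW_i(b)-b$ are $L-1$, $0$, and at most $0$, respectively. So this is an equilibrium, and its total effort is $(1+1/L)/2$.

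In the contest $(\frac12,\frac12,0)$, write $u=1-2b$ for $b\in[0,\frac12]$, and let
$$p_1(b)=\min\{1,\sqrt{Lu}\},\qquad p_2(b)=p_3(b)=\max\{u,\sqrt{u/L}\}.$$
Agents 2 and 3 finish last with probability $u$, and so earn zero at every such bid. Agent 1 finishes last with probability $\max\{u^2,u/L\}$. It earns at most $(L-1)/2$, with equality on its support $u\le1/L$. So this is an equilibrium. Its total effort is $\frac12\int_0^1(p_1+p_2+p_3)\,du\ge1-\frac1{2L}$. The ratio tends to $2$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $s>\rho r/(r-1)$ and $y=y(\rho)$. Suppose that $G(y)>0$. If $q_j(y)<x_j(s)$ held for one agent, it would hold for at least $r$ agents, contradicting Lemma \ref{lem:wta}(2). Hence $R(q(y))\ge R^*(s)$. The same is true if $G(y)=0$, since then $R(q(y))=1$. As $R^*$ is monotone, we obtain
$$\int_0^\infty R\big(q(y(\rho))\big)\,d\rho\ge\frac{r-1}r\,\Gamma.$$

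Let $\lambda=\sum_iq_i$, so that $R(q)=1-(1+\lambda)G$ and $q_i\le\lambda/r$ for all $i$. Wherever $G>0$, we have $dG=G\sum_idG_i/G_i$ and $d\lambda=-\sum_idG_i$. Therefore
$$-dR(q)=\lambda\,dG+G\sum_iq_i\frac{dG_i}{G_i}\le\frac{r+1}r\,\lambda\,dG.$$
Integrating gives $R(q(y))\le\frac{r+1}r\int_y^\infty\lambda\,dG$ whenever $G(y)>0$. By continuity of $G$, this also holds when $G(y)=0$. Finally, by \eqref{eq:hull},
\begin{align*}
\sum_i\E[B_i]&\ge\int_0^\infty\sum_i\E\big[\big(G(B_i)-G(y(\rho))\big)_+\big]\,d\rho\\
&=\int_0^\infty\!\!\int_{y(\rho)}^\infty\lambda\,dG\,d\rho\ge\frac r{r+1}\cdot\frac{r-1}r\,\Gamma.
\end{align*}
The last statement of the theorem follows from Theorem \ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Let $B_i$, $p$ and $\lambda$ refer to the given contest. Dividing the winner-takes-all bids by $12$ gives an equilibrium for the unit prize, to which $M$, $G$, $z$ and $C$ refer. Put
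$$T=12\,C(G(M)),\qquad\zeta(t)=\Pr[T>t],\qquad D(t)=\sum_i\E[(B_i-t)_+]-\E[(T-t)_+].$$
By \eqref{eq:hull}, $T\le12M$. By Theorem \ref{thm:upper} and \eqref{eq:mean}, $D(0)\le0$. We show that $D(t)\le0$ for all $t\ge0$.

For any vector $p$, we have $\prod_i(1-p_i)\ge1-\sum_ip_i$, and so $R(p)\le(\sum_ip_i)^2$. Since $y_t(s)\ge t$, Lemma \ref{lem:outsider} and \eqref{eq:ae} give
$$\sum_i\E[(B_i-t)_+]\le\int_0^\infty\min\{R^*(s),\lambda(t)^2\}\,ds\le6\int_0^\infty\min\{z(\rho),\lambda(t)\}^2d\rho.$$
The function $C$ is continuous and non-decreasing, with $C(0)=0$. So if $\zeta(t)>0$, then $t=12\,C(1-\zeta(t))$. Since $G(M)$ is uniform,
$$\E[(T-t)_+]=12\int_{1-\zeta(t)}^1\big[C(u)-C(1-\zeta(t))\big]\,du=6\int_0^\infty\min\{z(\rho),\zeta(t)\}^2d\rho.$$
The outer equality also holds if $\zeta(t)=0$. Hence $D(t)>0$ implies $\lambda(t)>\zeta(t)$. But $D$ is Lipschitz, with $D'=\zeta-\lambda$ almost everywhere. So $D$ is decreasing on any interval on which it is positive. As $D(0)\le0$, it is never positive.

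The function $g=c^{-1}$ is convex and increasing with $g(0)=0$. So $g(b)=\int(b-t)_+\,\mu(dt)$ for some non-negative measure $\mu$ on $[0,\infty)$. Integrating $D\le0$ against $\mu$ gives
$$\E\Big[\sum_iX_i\Big]=\sum_i\E[g(B_i)]\le\E[g(T)]\le\E[g(12M)]=\E\Big[\max_iX_i^W\Big].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Call the event of probability $\eps$ \emph{rare}, and refer to types by their abilities. Let
$$\delta=\eps^2,\qquad\eta=\Pr[\text{rare}\mid a_i=1]=\frac{2\eps}{1+\eps}\in[\eps,2\eps],\qquad m=\eta+\delta\le3\eps<\frac15.$$
In both contests, an agent receives either $v_1\ge\frac12$ or nothing. Type $\delta$ bids at most $\delta$. Type $1$ can bid just above $\delta$, so it earns at least $(1-\eta)v_1-\delta$ and bids at most $m$. Type $2$ can bid just above $m$, so it earns at least $2v_1-m$. It therefore bids at most $m$, and receives nothing with probability at most $m$.

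\emph{One prize.} The bound on the payoff of type $1$ gives
$$\E[B_i\mid a_i=1]\le\delta+\eta\Pr[i\text{ wins}\mid\text{rare},a_i=1].$$
Multiply by $\Pr[a_i=1]=(1+\eps)/3$ and sum over $i$. The expected total effort of agents of type $1$ is then at most
$$2\delta+\Pr[\text{rare, and a type }1\text{ wins}]\le2\delta+\eps m.$$
Types $2$ and $\delta$ contribute at most $\eps m$ and $2\delta$. The total is at most $4\delta+2\eps m\le10\eps^2$.

\emph{Two prizes.} In the rare event, one of the two agents of type $1$ finishes last with probability at least $1-m\ge\frac45$. So for some agent $i$, we have $\Pr[i\text{ is last}\mid\text{rare},a_i=1]\ge\frac25$. Type $1$ of this agent earns at most $\frac12-\frac\eta5$. Let $\bar b=\frac12\sum_{j\ne i}\E[B_j\mid a_j=1]$.

Suppose that this type instead bids $\eta/20$, which exceeds $\delta$. It then wins a prize unless the event is rare and the other type $1$ bids at least $\eta/20$. By Markov's inequality, this has probability at most $\eta\cdot20\bar b/\eta=20\bar b$. Since the deviation is not profitable,
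$$\frac12-10\bar b-\frac\eta{20}\le\frac12-\frac\eta5,$$
and so $\bar b\ge3\eta/200$. Each agent has type $1$ with probability at least $1/3$. Expected total effort is therefore at least $2\bar b/3\ge\eta/100\ge\eps/100$.
\end{proof}

\end{document}
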